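\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathbf M}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cotc}{\mathbin{\square_C}}
\newcommand{\cotb}{\mathbin{\square_B}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\zz}[1]{_{[#1]}}
\newcommand{\su}[1]{^{[#1]}}
\newcommand{\htau}{\widehat\tau}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{sp}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
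\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Modules of $C$-rings with an injective canonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theorem of Brzezi\'nski and Turner characterises principal Galois modules of a $C$-ring by the splitting of the canonical map. It is shown that purity of this map is enough. For the $C$-ring of a module coalgebra over a Hopf algebra $H$ with bijective antipode, a module is proven to be principal Galois exactly when its canonical map is injective and the category of Hopf modules is locally finite. Injectivity alone is shown to suffice if $H$ satisfies the strong rank condition (e.g.\ $H$ is Noetherian, commutative or of finite Gelfand--Kirillov dimension), and also if $H$ is pointed or cocommutative. For general $H$ it does not suffice. The counterexample is a non-surjective epimorphism of Hopf algebras with bijective antipodes, which answers a question of Chirv\u{a}situ.
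\end{abstract}
\maketitle

\section{Introduction}
Schneider's Theorem II \cite{Sch} concerns a right module coalgebra $C$ over a Hopf algebra $H$ with bijective antipode, and the canonical map
\begin{equation}\label{eq.can}
\beta: C\ot H\to C\ot C,\qquad c\ot h\mapsto c\sw1\ot c\sw2h .
\end{equation}
It asserts that if $\beta$ is injective and $C$ is a projective $H$-module, then $C\to B=C/CH^+$ is a Galois coextension, i.e.\ $\im\beta=C\cotb C$, and $C$ is faithfully coflat over $B$. Brzezi\'nski and Turner \cite{BT} developed a version of this theorem for $C$-rings, that is, monoids in the category of $C$-bicomodules \cite{Brz}. They attach a coalgebra $B$ and a canonical map $\beta$ to every right module $M$ of a $C$-ring $\cA$ which is a quasi-finite injector as a $C$-comodule. Their main theorem says that $M$ is a {\em principal Galois module} (Galois, and injective over $B$) if and only if $\beta$ has a left $\cA$-linear retraction. In \cite[Theorem~5.4]{BT}, which is dual to the Kreimer--Takeuchi type theorems of \cite{KT} and \cite{SS}, the retraction is obtained from the self-injectivity of the acting algebra. This leaves out most infinite-dimensional Hopf algebras, starting with $k[x]$. The purpose of this paper is to find out when the retraction exists merely because $\beta$ is injective.

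We begin with arbitrary $C$-rings and show in Theorem~\ref{thm.pure} that `split' can be weakened to `pure', a condition which involves only finite-dimensional comodules. We then turn to the $C$-ring $C\ot H$ of a module coalgebra. By Theorem~\ref{thm.finite}, $M$ is principal Galois precisely when $\beta$ is injective and the category of Hopf modules is locally finite; moreover, a Galois coextension is left coflat if and only if it is right coflat. The main result, Theorem~\ref{thm.main}, removes the splitting hypothesis altogether: {\em if $H^{r+1}$ never embeds in $H^r$ as a right $H$-module, then $M$ is principal Galois as soon as $\beta$ is injective}. This applies to all Noetherian and all commutative Hopf algebras, and to those of finite Gelfand--Kirillov dimension with bijective antipode. No assumption is made on $C$. A different argument gives the same conclusion for pointed and for cocommutative $H$. If in addition $H$ has finite weak global dimension, then the projectivity hypothesis in Schneider's theorem is redundant. As a consequence we extend a recent theorem of Skryabin \cite[Theorem~0.2]{Sk25} on faithful flatness over Hopf subalgebras.

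One would like injectivity to suffice for every Hopf algebra with bijective antipode. Theorem~\ref{thm.counter} shows that it does not, even if $C$ is a residually finite-dimensional Hopf algebra containing $H$. In this example $H\to C$ is a non-surjective epimorphism of Hopf algebras with bijective antipodes. The existence of such a map was left open in \cite[Section~4]{Chi}. We do not obtain an intrinsic description of the class of all $H$ for which injectivity suffices.\bigskip

\noindent{\bf Notation.} Throughout, $k$ is a field. Coproducts and right coactions are written as $c\mapsto c\sw1\ot c\sw2$ and $x\mapsto x\zz0\ot x\zz1$. Unless stated otherwise, modules and comodules are right ones. The antipode is $S$, and $H^+=\ker\eps$. The direct sum of $r$ copies of $X$ is $X^r$. If $T$ is a vector space, then $T\ot X$ carries the structure of $X$. For $C$-comodules $V$ and $J$ we put
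$$d_J(V)=\dim\Hom^C(V,J),$$
and $J$ is {\em quasi-finite} if $d_J(V)<\infty$ whenever $\dim V<\infty$. References to \cite{BT} follow the arXiv version.

\section{Pure canonical maps}
\subsection{The adjunction defined by a module}
Let $\cA$ be a $C$-ring with product $\mu$, and let $M$ be a right $\cA$-module which is a quasi-finite injector as a $C$-comodule. We collect what is needed from \cite[Sections~2 and 3]{BT}. The left $C$-comodule $N=h_C(M,C)$ comes with maps $\sigma:C\to N\ot M$, $c\mapsto c\su1\ot c\su2$, and $\htau:M\cotc N\to k$. They induce the unit and the counit of an adjunction
\begin{equation}\label{eq.adjC}
\Hom^C(X,T\ot M)\simeq\Hom_k(X\cotc N,T).
\end{equation}
Thus $M$ is an injective comodule, and $d_M(V)=\dim V\cotc N$ for finite-dimensional $V$. Furthermore, $N$ is a left $\cA$-module in such a way that $\htau(ma\ot n)=\htau(m\ot an)$. For a right $\cA$-module $X$, let $FX$ be the coequaliser of the two maps
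$$X\cotc\cA\cotc N\rightrightarrows X\cotc N$$
given by the actions. Then $B=FM$ is the {\em $\cA$-coendomorphism coalgebra} of $M$. It coacts $\cA$-linearly on $M$ from the left and on $N$ from the right. The {\em canonical map}
$$
\beta:\cA\to N\ot M,\qquad \beta(a)=a\zz{-1}{}\su1\ot a\zz{-1}{}\su2a\zz0=a\zz0a\zz1{}\su1\ot a\zz1{}\su2,
$$
is left and right $\cA$-linear and takes values in $N\cotb M$. The module $M$ is {\em Galois} if $\beta:\cA\to N\cotb M$ is bijective. It is {\em principal Galois} if, in addition, it is an injective left $B$-comodule.

\begin{theorem}[{\cite[Theorem~3.11(1)]{BT}}]\label{thm.BT}
$M$ is principal Galois if and only if $\beta:\cA\to N\ot M$ is a split monomorphism of left $\cA$-modules.
\end{theorem}

The data above are left-right symmetric, with the roles of $M$ and $N$ exchanged. Hence $\beta$ is a split monomorphism of {\em right} $\cA$-modules if and only if $M$ is Galois and $N$ is an injective right $B$-comodule.

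Since $\htau$ is $\cA$-balanced, a colinear map $X\to T\ot M$ is $\cA$-linear exactly when its image under \eqref{eq.adjC} factors through $FX$. This gives an adjunction
$$\Hom_\cA(X,T\ot M)\simeq\Hom_k(FX,T),$$
with unit $\varphi_X:X\to FX\ot M$. The map $\varphi_M$ is the $B$-coaction on $M$. The map $F\varphi_X:FX\to FX\ot B$ is a coaction, and $\im\varphi_X\subseteq FX\cotb M$ by naturality. For a comodule $V$,
\begin{equation}\label{eq.ind}
F(V\cotc\cA)=V\cotc N,\qquad\varphi_{V\cotc\cA}=V\cotc\beta .
\end{equation}

\subsection{The structure theorem}
\begin{definition}
A morphism $f:X\to Y$ of right $\cA$-modules is {\em closed} if, for each $y\in Y\setminus\im f$, there is $g\in\Hom_\cA(Y,M)$ with $gf=0$ and $g(y)\ne0$. The map $\beta$ is {\em pure} if every morphism $V\cotc\cA\to W\cotc\cA$, where $V$ and $W$ are finite-dimensional comodules, is closed.
\end{definition}

By the adjunction, $f$ is closed if and only if
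\begin{equation}\label{eq.closed}
\im f=\varphi_Y^{-1}\bigl(\im(Ff)\ot M\bigr).
\end{equation}
In view of \eqref{eq.ind}, purity has its usual meaning: a finite linear system over $\cA$ which is solvable in $N\ot M$ is solvable in $\cA$. The case $V=0$ says that $\beta$ is injective.

\begin{lemma}\label{lem.closed}
If $\beta$ is pure, then every morphism of right $\cA$-modules is closed.
\end{lemma}
\begin{proof}
First take $f:V\cotc\cA\to W\cotc\cA$ with arbitrary comodules $V,W$, and suppose that $(W\cotc\beta)(y)=(Ff\ot M)(z)$. Since $f$ is determined by a colinear map $V\to W\cotc\cA$, there are finite-dimensional subcomodules $V'\subseteq V$ and $W'\subseteq W$ such that
$$z\in (V'\cotc N)\ot M,\qquad y\in W'\cotc\cA,\qquad f(V'\cotc\cA)\subseteq W'\cotc\cA .$$
The restriction of $f$ is closed, hence $y\in\im f$.

Now take any $f:X\to Y$. The action $p:Y\cotc\cA\to Y$ is the cokernel of $e=p\cotc\cA-Y\cotc\mu$, both in right $\cA$-modules and in vector spaces. The morphism
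$$f'=(f\cotc\cA,\,e):\bigl(X\oplus (Y\cotc\cA)\bigr)\cotc\cA\to Y\cotc\cA$$
has image $p^{-1}(\im f)$, and it is closed by the first step. If $p(z)\notin\im f$, choose a morphism $g'$ to $M$ with $g'f'=0$ and $g'(z)\neq0$. Then $g'=gp$ for a morphism $g:Y\to M$, and $gf=0$, $g(p(z))\ne0$.
\end{proof}

\begin{theorem}\label{thm.pure}
$M$ is principal Galois if and only if $\beta$ is pure. In this case $\varphi_X:X\to FX\cotb M$ is bijective for every right $\cA$-module $X$, and $V\cotc\cA$ has length at most $d_M(V)$ for every finite-dimensional comodule $V$.
\end{theorem}
\begin{proof}
Suppose that $M$ is principal Galois, and let $\chi$ be a left $\cA$-linear retraction of $\beta$. A morphism $f:V\cotc\cA\to W\cotc\cA$ is induced by a colinear map $V\to W\cotc\cA$. The latter gives maps $f_Z:V\cotc Z\to W\cotc Z$, natural in the left $\cA$-module $Z$, with $f_\cA=f$ and $f_N=Ff$. If $(W\cotc\beta)(y)=(Ff\ot M)(z)$, then applying $W\cotc\chi$ we obtain $y=f((V\cotc\chi)(z))$. So $f$ is closed.

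Conversely, suppose that $\beta$ is pure. By Lemma~\ref{lem.closed}, \eqref{eq.closed} holds for all morphisms. Applied to $0\to X$ it shows that $\varphi_X$ is injective. Applied to $\varphi_X$ it gives
$$\im\varphi_X=\{y\in FX\ot M\mid (FX\ot\varphi_M)(y)\in\im(F\varphi_X)\ot M\}=FX\cotb M,$$
where the second equality follows by applying the counit of $B$. The case $X=\cA$ says that $M$ is Galois.

Next we show that $G=-\cotb M$ is exact, which is equivalent to the injectivity of $M$ \cite[Appendix~2]{Tak}. As $G$ is left exact, it is enough to check that it preserves every exact sequence $I_0\xrightarrow{u}I_1\xrightarrow{v}I_2$ of cofree $B$-comodules. For $I=T\ot B$ we have $GI=T\ot M$ and $FGI=I$, and $\varphi_{GI}$ is the inclusion $I\cotb M\subseteq I\ot M$. Hence $FGu=u$. If $y\in\ker Gv$, then
$$\varphi_{GI_1}(y)\in\ker v\ot M=\im u\ot M,$$
and $y\in\im Gu$ because $Gu$ is closed.

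Finally, by \eqref{eq.closed}, a submodule $X'\subseteq X$ is determined by the image of $FX'\to FX$. Therefore the length of $X$ is at most $\dim FX$.
\end{proof}

Theorem~\ref{thm.pure} is a counterpart of the description of generators among comodules of a coring in \cite[18.27]{BW}, and the exactness argument is dual to the classical proof that a generator is flat over its endomorphism ring. Note that $\cA$ is not assumed to be coflat over $C$.

As a first application, self-injectivity can be weakened in the principality assertion of \cite[Theorem~5.4]{BT}. Recall from \cite{Jain} that an algebra $A$ is left FP-injective if and only if every finitely presented right $A$-module embeds in a product of copies of $A$. Left self-injective algebras and von Neumann regular algebras are examples.

\begin{corollary}\label{cor.FP}
Let $\cA$ be the $C$-ring of an invertible weak entwining structure $(A,C,\psi_R,\psi_L)$, where $A$ is left FP-injective. If $\beta$ is injective, then $M$ is principal Galois.
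\end{corollary}
\begin{proof}
We use the notation of \cite[Section~4]{BT}. Right $\cA$-modules are the weak entwined modules. Since $\cA$ is the image of the left $C$-colinear and right $A$-linear idempotent $\overline{p_R}$ on $C\ot A$, the $A$-module $V\cotc\cA$ is a direct summand of $V\ot A$. Hence, for finite-dimensional $V$ and $W$, the cokernel $X$ of a morphism $V\cotc\cA\to W\cotc\cA$ is finitely presented over $A$.

Given $0\ne x\in X$, choose $\xi\in\Hom_A(X,A)$ with $\xi(x)\neq0$. Then $y\mapsto\xi(y\zz0)\ot y\zz1$ is a morphism of entwined modules $X\to\im p_R\subseteq A\ot C$ which does not vanish on $x$. The right $A$-linear map $\psi_R:\cA\to\im p_R$ is colinear and bijective \cite[Lemma~4.7, Proposition~4.9]{BT}, and $\beta$ embeds $\cA$ in a direct sum of copies of $M$. Thus some morphism $X\to M$ does not vanish on $x$, and $\beta$ is pure.
\end{proof}

\begin{remark}
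The proof of Theorem~\ref{thm.pure} also shows that $M$ is Galois if and only if $\beta:\cA\to N\ot M$ is injective and closed; compare \cite[Theorem~1.5]{CG}. The criterion stated in part (2) of \cite[Theorem~3.11]{BT}, namely that $\cA\to N\cotb M$ splits, is not sufficient, and we do not use it. Indeed, let $C=k$ and $M=k^4$, and let $\cA$ consist of the block matrices $\left(\begin{smallmatrix}\lambda&s\\0&\lambda\end{smallmatrix}\right)$ with $\lambda$ a scalar and $s$ a symmetric $2\times2$ matrix. The commutant $\cA'$ of $\cA$ is obtained by allowing arbitrary $s$, and $\cA'$ is its own commutant. So $N\cotb M=\cA'\neq\cA$, although $\cA$ is a direct summand of the $\cA$-module $\cA'$.
\end{remark}

\section{$C$-rings associated to module coalgebras}\label{sec.hopf}
In this section and the next, $H$ is a Hopf algebra with bijective antipode and $C$ is a right $H$-module coalgebra. We take $\cA=C\ot H$, the $C$-ring of the entwining $c\ot h\mapsto h\sw1\ot ch\sw2$. Its right modules form the Grothendieck category $\M^C_H$ of Hopf modules. As before, $M$ is a Hopf module which is a quasi-finite injector as a comodule. For $M=C$ we have $N=C$ and $B=C/CH^+$, and $\beta$ is the map \eqref{eq.can}.

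\subsection{Quasi-finite Hopf modules}
The functor $V\mapsto V\cotc\cA=V\ot H$ is an exact left adjoint of the forgetful functor $\M^C_H\to\M^C$. Here $H$ acts on the second factor and the coaction is $v\ot h\mapsto v\zz0\ot h\sw1\ot v\zz1h\sw2$. In particular, injective Hopf modules are injective comodules. If $\beta$ is injective and $\dim V<\infty$, then \eqref{eq.ind} gives an embedding
\begin{equation}\label{eq.emb}
V\ot H\hookrightarrow M^{d_M(V)} .
\end{equation}

For an $H$-module $U$ and a Hopf module $X$, write $U\odot X$ for the space $U\ot X$ with the diagonal action and the coaction of $X$. This is again a Hopf module. There are isomorphisms of Hopf modules
\begin{align}
X\ot H&\simeq H\odot X,& x\ot h&\mapsto h\sw1\ot xh\sw2,\label{eq.iso1}\\
U\ot(W\ot H)&\simeq U\odot(W\ot H),& u\ot w\ot h&\mapsto uh\sw1\ot w\ot h\sw2,\label{eq.iso2}
\end{align}
where $W$ is a comodule. The first is natural in $X$ and the second in $U$. The inverses are $h\ot x\mapsto xS^{-1}(h\sw2)\ot h\sw1$ and $u\ot w\ot h\mapsto uS(h\sw1)\ot w\ot h\sw2$.

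We also view $U$ as a left module by $hu=uS(h)$, and $U^*$ as the right module dual to it. Since $S$ is bijective, every left $H$-module arises in this way.

\begin{proposition}\label{prop.L}
Let $J$ be a Hopf module which is quasi-finite as a comodule.
\begin{enumerate}
\item The functor $-\odot J:\M_H\to\M^C_H$ has a left adjoint $L_J$, and $L_J(V\ot H)\simeq H^{d_J(V)}$ for finite-dimensional $V$.
\item There are isomorphisms, natural in $X$ and $U$,
$$(L_JX\ot_HU)^*\simeq\Hom^C_H(X,U^*\odot J)\simeq\Hom^C_H(U\odot X,J).$$
In particular, $(L_JX)^*\simeq\Hom^C_H(X,H^*\odot J)\simeq\Hom^C(X,J)$.
\item If $J$ is an injective comodule, then $L_J$ is exact.
\item If $J$ is an injective Hopf module, then $L_JX$ is a flat $H$-module for every $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For finite-dimensional $V$,
$$\Hom^C_H(V\ot H,U\odot J)\simeq\Hom^C(V,U\ot J)\simeq U\ot\Hom^C(V,J).$$
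This functor of $U$ is represented by $H^{d_J(V)}$. Every Hopf module $X$ is the cokernel of a morphism between direct sums of modules $V\ot H$, so $\Hom^C_H(X,-\odot J)$ is representable too.

(2) The first isomorphism follows from (1) and the tensor-hom adjunction. For the second, send $f:X\to U^*\ot J$ to the map $\tilde f:U\ot X\to J$ obtained by evaluation. If $\dim V<\infty$, then quasi-finiteness gives
$$\Hom^C(V,U^*\ot J)=U^*\ot\Hom^C(V,J)\simeq\Hom^C(U\ot V,J).$$
Passing to the limit over $V\subseteq X$, we see that $f\mapsto\tilde f$ is a bijection on colinear maps. The evaluation $U\ot U^*\to k$ is $H$-linear, so $\tilde f$ is $H$-linear if $f$ is. Conversely, if $\tilde f$ is $H$-linear, then
$$\tilde f(u\ot xh)=\tilde f\bigl((uS(h\sw1)\ot x)h\sw2\bigr)=\tilde f(uS(h\sw1)\ot x)h\sw2,$$
which says that $f(xh)=f(x)h$. For the last assertion take $U=H$ and use \eqref{eq.iso1}. The colinear map corresponding to $f:X\to H^*\odot J$ is the evaluation of $f$ at $1\in H$.

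(3) By (2), $(L_JX)^*$ is an exact functor of $X$.

(4) By (2), $(L_JX\ot_HU)^*$ is an exact functor of $U$.
\end{proof}

For a simple comodule $W$, let $J_W$ denote the injective hull of $W\ot H$ in $\M^C_H$. A Hopf module is finitely presented if it is the cokernel of a morphism $V'\ot H\to V\ot H$ with $V',V$ finite-dimensional.

\begin{lemma}\label{lem.cogen}
Suppose that all the $J_W$ are quasi-finite, and let $X$ be a finitely presented Hopf module. Then the $H$-modules $L_{J_W}X$ are finitely generated projective, and the morphisms $X\to\cA$ have zero common kernel.
\end{lemma}
\begin{proof}
The module $L_{J_W}X$ is finitely presented by Proposition~\ref{prop.L}(1) and flat by Proposition~\ref{prop.L}(4). This proves the first claim.

For the second it suffices, given a simple subcomodule $W\subseteq X$, to find a morphism $X\to\cA$ which is nonzero on $W$. Put $J=J_W$. As $J$ is an injective comodule, the inclusion $W\to J$ extends to a colinear map $X\to J$. By Proposition~\ref{prop.L}(2), there is a morphism $X\to H^*\odot J$ which is nonzero on $W$. It factors through the unit $X\to L_JX\odot J$. Since $L_JX$ embeds in a free module, some morphism $X\to H\odot J\simeq J\ot H$ is nonzero on $W$. Finally, $J$ embeds in a cofree comodule, so $J\ot H$ embeds in a direct sum of copies of $\cA$.
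\end{proof}

\subsection{Principal modules and local finiteness}
\begin{theorem}\label{thm.finite}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] $M$ is principal Galois;
\item[(b)] $\beta$ is injective and the Hopf module $W\ot H$ has finite length for every simple comodule $W$;
\item[(c)] $\beta$ is injective and $J_W$ is quasi-finite for every simple comodule $W$;
\item[(d)] $\beta$ is injective and $\cA$ is an injective Hopf module;
\item[(e)] $M$ is Galois and $N$ is an injective right $B$-comodule.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Ra$(b) is contained in Theorem~\ref{thm.pure}.

(b)$\Ra$(c) By the exactness of $-\ot H$, the Hopf module $V\ot H$ has finite length whenever $\dim V<\infty$. Hence
$$d_{J_W}(V)=\dim\Hom^C_H(V\ot H,J_W)=\sum_Z\dim\Hom^C_H(Z,J_W),$$
where $Z$ runs through the composition factors of $V\ot H$. A morphism from a simple $Z$ to $J_W$ has its image in $W\ot H$, which is quasi-finite by \eqref{eq.emb}. As $Z$ is generated by a finite-dimensional subcomodule, each term of the sum is finite.

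(c)$\Ra$(a) Since $\beta$ embeds $\cA$ in a direct sum of copies of $M$, Lemma~\ref{lem.cogen} shows that morphisms to $M$ separate the points of every finitely presented Hopf module. This means that $\beta$ is pure, and Theorem~\ref{thm.pure} applies.

(a)$\Ra$(d) We know that (b) and (c) hold. In particular, $\M^C_H$ is locally Noetherian, with generators $X=V\ot H$, $\dim V<\infty$. Let $J=J_W$ and let $X'\subseteq X$ be a Hopf submodule. The functor $L_J$ is exact and $L_J(X/X')$ is projective, so $L_JX'\to L_JX$ is a split monomorphism. Thus every morphism $X'\to H\odot J$ extends to $X$. By Baer's criterion, $H\odot J\simeq J\ot H$ is injective. The comodule $C$ is a direct sum of injective hulls of simple comodules $W$, and each of them is a comodule direct summand of the corresponding $J_W$. Hence $\cA=C\ot H$ is a direct sum of injective Hopf modules. In a locally Noetherian category such a sum is injective \cite[Chapter~V]{Ste}.

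(d)$\Ra$(e) The map $\beta$ splits in right $\cA$-modules, so the mirror image of Theorem~\ref{thm.BT} applies.

(e)$\Ra$(a) By \cite[Proposition~4.9]{BT}, $\cA$ is isomorphic to the $C$-ring of the inverse entwining $h\ot c\mapsto cS^{-1}(h\sw2)\ot h\sw1$. The mirror image of that $C$-ring is the $C^{\rm cop}$-ring associated to the right $H^{\rm op}$-module coalgebra $C^{\rm cop}$, with action $c\cdot h=cS^{-1}(h)$. For this ring and its module $N$, statements (a) and (e) are exchanged. So the claim follows from (a)$\Ra$(e).
\end{proof}

For $M=C$, the equivalence of (a) and (e) says that a Hopf--Galois coextension is left coflat if and only if it is right coflat.

\section{Hopf algebras for which injectivity suffices}
\subsection{The strong rank condition}
An algebra $H$ satisfies the {\em strong rank condition} if there is no embedding of right modules $H^{r+1}\to H^r$ for any $r$ \cite[Section~1D]{Lam}. For our $H$ the side is immaterial, since $S$ is an anti-automorphism. The following lemma converts morphisms of Hopf modules into free $H$-modules.

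\begin{lemma}\label{lem.free}
Suppose that $\beta$ is injective. Let $W$ be a simple comodule, and put $d=d_M(W)$ and $L=L_M$. If a Hopf module $X$ admits $m$ linearly independent morphisms to $J_W$, then $(LX)^d$ contains a free $H$-submodule of rank $m$.
\end{lemma}
\begin{proof}
Write $P=W\ot H$, and let $\Lambda$ be the span of the given morphisms $f_1,\dots,f_m$. Assume first that they take values in $P$. By \eqref{eq.iso2} and \eqref{eq.emb} there are injections, natural in the $H$-module $U$,
\begin{align*}
\Hom_H(H^m,U)\simeq U\ot\Lambda&\hookrightarrow\Hom^C_H(X,U\ot P)\simeq\Hom^C_H(X,U\odot P)\\
&\hookrightarrow\Hom^C_H(X,U\odot M)^d\simeq\Hom_H\bigl((LX)^d,U\bigr).
\end{align*}
By the Yoneda lemma, the composite is induced by an $H$-linear map $\pi:(LX)^d\to H^m$. Its injectivity for $U=\operatorname{coker}\pi$ shows that $\pi$ is onto. So $\pi$ splits, which proves the claim in this case.

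In general we argue by induction on $m\ge1$. Let $X'$ be the preimage of $P^m$ under $(f_1,\dots,f_m):X\to J_W^m$. Since $P^m$ is essential in $J_W^m$, the restriction map $\Lambda\to\Hom^C_H(X',P)$ has rank $r\geq1$. Its kernel is an $(m-r)$-dimensional space of morphisms $X/X'\to J_W$. By Proposition~\ref{prop.L}(3), the sequence
$$0\to(LX')^d\to(LX)^d\to(L(X/X'))^d\to0$$
is exact. The left term contains $H^r$ by the first case, and the right term contains $H^{m-r}$ by induction. Lifting a basis of the latter, we find $H^m$ in the middle term.
\end{proof}

The main result of the paper is now immediate.

\begin{theorem}\label{thm.main}
Let $H$ be a Hopf algebra with bijective antipode which satisfies the strong rank condition, and let $C$ be any right $H$-module coalgebra. Let $M\in\M^C_H$ be a quasi-finite injector as a $C$-comodule. Then $M$ is principal Galois if and only if $\beta$ is injective.

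In particular, if the map \eqref{eq.can} is injective, then $C\to C/CH^+$ is a Galois coextension, and $C$ is injective as a left and as a right $C/CH^+$-comodule.
\end{theorem}
\begin{proof}
Suppose that $\beta$ is injective. Let $W$ be a simple comodule and $V$ a finite-dimensional one. For $X=V\ot H$, the module $(L_MX)^{d_M(W)}$ is free of rank $d_M(V)d_M(W)$. Lemma~\ref{lem.free} and the strong rank condition yield
$$d_{J_W}(V)=\dim\Hom^C_H(X,J_W)\le d_M(V)\,d_M(W).$$
So statement (c) of Theorem~\ref{thm.finite} holds, and with it (a) and (e).
\end{proof}

\begin{example}\label{ex.src}
The strong rank condition holds in the following cases.

(1) $H$ is commutative or Noetherian \cite[Section~1D]{Lam}. Here the antipode is automatically bijective; for Noetherian $H$ this is a recent theorem of Sciandra \cite{Sci}.

(2) Finitely generated subalgebras of $H$ have subexponential growth, as happens if $H$ has finite Gelfand--Kirillov dimension or satisfies a polynomial identity. Indeed, suppose that an embedding $H^{r+1}\to H^r$ has its matrix entries in a finite-dimensional subspace $U\ni1$. Let $U_m$ be the span of the products of $m$ elements of $U$. Then $(r+1)\dim U_m\le r\dim U_{m+1}$ for all $m$, so the growth is exponential.

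(3) $H$ is self-injective. An embedding $H^{r+1}\to H^r$ would split, and would therefore remain injective after applying $-\ot_Hk$. Thus Theorem~\ref{thm.main} covers all Hopf algebras with bijective antipode to which \cite[Theorem~5.4]{BT} applies.
\end{example}

\subsection{Comodules of bounded dimension}
The free algebra on two primitive generators fails the strong rank condition. It is covered by a second criterion, which rests on a maximum principle.

\begin{theorem}\label{thm.bounded}
Suppose that the simple $H$-comodules have bounded dimension, or that $M=C$ and the simple $C$-comodules have bounded dimension. If $\beta$ is injective, then $M$ is principal Galois.
\end{theorem}
\begin{proof}
Fix a simple $C$-comodule $W$ and put $P=W\ot H$. By Theorem~\ref{thm.finite}, we have to show that $P$ has finite length. Below, $U$ denotes a finite-dimensional $H$-comodule. If $V$ is a $C$-comodule, then so is $V\ot U$, by $v\ot u\mapsto v\zz0\ot u\zz0\ot v\zz1u\zz1$. The map $v\ot u\ot h\mapsto v\ot u\zz0\ot u\zz1h$ identifies the Hopf module $(V\ot U)\ot H$ with $(V\ot H)^{\dim U}$. Hence
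\begin{equation}\label{eq.mult}
d_M(V\ot U)=d_M(V)\dim U,\qquad d_P(V\ot U)=d_P(V)\dim U .
\end{equation}
On short exact sequences of finite-dimensional comodules, $d_M$ is additive and $d_P$ is subadditive. By \eqref{eq.emb}, $d_M$ is positive on nonzero comodules and $d_P\le d_M(W)\,d_M$.

Let $\cS$ be the class of all subquotients of the comodules $W\ot U$. The function $d_M$ is bounded on the simple members of $\cS$. Under the first hypothesis this follows from \eqref{eq.mult}, since each of them is a subquotient of $W\ot U$ with $U$ simple. Under the second it holds because $d_C(V)=\dim V$. Therefore $d_P/d_M$ takes finitely many values on the simple members of $\cS$. Let $c$ be the largest value, attained at $Z$. Then $c>0$, as $d_P(W)>0$, and $d_P\le c\,d_M$ on $\cS$.

The subclass $\cS'\subseteq\cS$ on which $d_P=c\,d_M$ contains $Z$. It is closed under subquotients by subadditivity, and under the functors $-\ot U$ by \eqref{eq.mult}. Since $d_P(Z)>0$, there is a nonzero colinear map $Z\to W\ot U$ for some $U\subseteq H$. Let $U'$ be the dual comodule for which the evaluation $U\ot U'\to k$ is colinear. We obtain a nonzero, hence surjective, colinear map $Z\ot U'\to W$. So $W\in\cS'$, and $\cS'=\cS$.

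Thus $d_P$ is additive on $\cS$ and positive on its nonzero members. In other words, $\Hom^C(-,P)$ is exact on $\cS$ and annihilates no nonzero member. The same holds on all subquotients of the comodule $P$, because they are directed unions of members of $\cS$ and inverse limits of finite-dimensional spaces are exact. For a Hopf module $X$, Proposition~\ref{prop.L}(2) and \eqref{eq.iso2} give
$$\Hom^C(X,P)\simeq\Hom^C_H(X,H^*\ot P),$$
where $H^*\ot P$ is a direct sum of copies of $P$. It follows that $\Hom^C_H(-,P)$ is exact on the Hopf module subquotients of $P$ and annihilates no nonzero one. So the length of $P$ is at most $\dim\End^C_H(P)=d_P(W)<\infty$.
\end{proof}

\begin{corollary}\label{cor.pointed}
If $H$ has cocommutative coradical (for instance, $H$ is pointed or cocommutative) and $\beta$ is injective, then $M$ is principal Galois.
\end{corollary}
\begin{proof}
The constructions of $N$, $B$ and $\beta$ commute with field extensions, and both the bijectivity of a map and the coflatness of a comodule descend. Over the algebraic closure of $k$, all simple $H$-comodules are one-dimensional.
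\end{proof}

\subsection{Faithful coflatness and Hopf subalgebras}
A principal Galois module need not be faithfully coflat over $B$, even if $\dim H<\infty$ \cite[Corollary~1.4]{Sk25}. The full conclusion of Schneider's theorem is recovered under a homological assumption on $H$ alone.

\begin{proposition}\label{prop.gldim}
Suppose that $M$ is principal Galois and that $H$ has finite weak global dimension. Then $F:\M^C_H\to\M^B$ is an equivalence, and $M$ is a faithfully coflat left $B$-comodule. If $M=C$, then every Hopf module is a projective $H$-module.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm.finite}, a finitely generated Hopf module $X$ has finite length and is finitely presented. By Lemma~\ref{lem.cogen} it embeds in some $\cA^r$, hence in some $V\ot H$ with $\dim V<\infty$. Repeating this for the cokernel and applying the exact functor $L_M$, we obtain an exact sequence
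$$0\to L_MX\to H^{r_1}\to H^{r_2}\to\cdots .$$
So $L_MX$ is flat. By passing to direct limits, this holds for all Hopf modules $X$.

Comparing right adjoints gives $F\simeq L_M(-)\ot_Hk$, and therefore $F$ is exact. The counit $F(Z\cotb M)\to Z$ is bijective for cofree $Z$, hence for all $Z$ by left exactness. The unit is bijective by Theorem~\ref{thm.pure}. Thus $F$ and $-\cotb M$ are inverse equivalences.

Finally, $L_C$ is the forgetful functor to $H$-modules. So, if $M=C$, finitely generated Hopf modules are finitely presented and flat over $H$, i.e.\ projective. An arbitrary Hopf module is the union of a continuous well-ordered chain with finitely generated factors, and hence is projective too.
\end{proof}

\begin{corollary}\label{cor.sub}
Let $H$ be a Hopf algebra with bijective antipode which satisfies the strong rank condition or has simple comodules of bounded dimension. Let $K$ be any Hopf algebra containing $H$ as a Hopf subalgebra. Then $K\to K/KH^+$ is a left and right coflat Galois coextension, and $H$ is a direct summand of $K$ as a left and as a right $H$-module. If $H$ has finite weak global dimension, then $K$ is projective and faithfully flat over $H$ on both sides.
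\end{corollary}
\begin{proof}
Take $M=C=K$. The map $\beta$ is a restriction of the bijection $x\ot y\mapsto x\sw1\ot x\sw2y$ of $K\ot K$, so all statements of Theorem~\ref{thm.finite} hold. In particular, $\cA\simeq H\odot K$ is injective, which means that the functor $\Hom_H(-,H)\simeq\Hom^K_H(-,H\odot K)$ is exact on $\M^K_H$. Hence the inclusion of Hopf modules $H\subseteq K$ splits as a map of right $H$-modules. The last assertion follows, on the right, from Proposition~\ref{prop.gldim}. For the left-hand versions reverse all products and coproducts.
\end{proof}

Skryabin \cite[Theorem~0.2]{Sk25} proved this faithful flatness for semiprime Noetherian $H$ of finite global dimension, as a case of a theorem on comodule algebras, and asked whether the semiprime Noetherian assumption is needed. Corollary~\ref{cor.sub} replaces it by the strong rank condition and the bijectivity of the antipode.

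\section{A coextension which is not Galois}
We now show that the hypothesis on $H$ cannot be omitted from Theorem~\ref{thm.main}. The example is built from the evaluation modules of the Yangian of $\mathfrak{gl}_n$ (see \cite{Mol}), and Lemma~\ref{lem.spec} is an elementary case of the multiplicativity of characters found by Knight \cite{Kni}. The Yangian relations are not needed, and all verifications are given.

Assume that $\operatorname{char}k\ne2,3$. Put $n=3$ if $\operatorname{char}k=0$, and $n=\operatorname{char}k$ otherwise. Let $Y$ be the free algebra on the coefficients of the series
$$t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}\quad(1\le i,j\le n),\qquad\Delta t_{ij}(u)=\sum_lt_{il}(u)\ot t_{lj}(u).$$
This is a connected graded Hopf algebra, so its antipode is bijective, as is that of the finite dual $Y^\circ$. A finite-dimensional left $Y$-module $V$, or equivalently a right $Y^\circ$-comodule, is the same as a series
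$$T_V=\sum_{i,j} e_{ij}\ot t_{ij}(u)\in1+u^{-1}\End(k^n\ot V)[[u^{-1}]].$$
The series of $V\ot V'$ is $(T_V)_{01}(T_{V'})_{02}$, where the index $0$ refers to $k^n$. The series of $V^*$ is the transpose of $T_V^{-1}$ in the second factor.

Let $\Gamma$ be the group of rational functions $f\in k(u)$ with $f(\infty)=1$. For $f\in\Gamma$, let $fV$ be the module with series $fT_V$; then $(fV)^*=f^{-1}V^*$. Put $P=\sum e_{ij}\ot e_{ji}$ and $Q=\sum e_{ij}\ot e_{ij}$. For $a\in k$ define modules $V_a$ and $W_a$ on the space $k^n$ by
$$T_{V_a}=1+\frac P{u-a},\qquad T_{W_a}=1-\frac Q{u-a}.$$
Transposition in the second factor exchanges $P$ and $Q$. From $P^2=1$ and $Q^2=nQ$ we get
\begin{equation}\label{eq.dual}
V_a^*\simeq f_aW_a,\qquad W_a^*\simeq V_{a+n},\qquad\text{where }\ f_a=\frac{(u-a)^2}{(u-a-1)(u-a+1)} .
\end{equation}

Consider the homomorphism $\nu=\ord_{-1}+\ord_0+\ord_1:\Gamma\to\mathbb Z$, and let $\Gamma_0$ be its kernel. For $a\in n\mathbb Z\cdot1_k$, the set $\{a-1,a,a+1\}$ is equal to or disjoint from $\{-1,0,1\}$. Hence $(u-a\pm1)/(u-a)$ and $f_a$ lie in $\Gamma_0$. On the other hand $\nu(f_1)=1$, because $2\notin\{-1,0,1\}$.

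Let $\cL$ be the family of modules $fV_a$ and $fW_a$ with $f\in\Gamma_0$ and $a\in n\mathbb Z\cdot1_k$. By \eqref{eq.dual}, duality permutes $\cL$. Therefore the matrix coefficients of the members of $\cL$ generate a Hopf subalgebra $H\subseteq Y^\circ$ with $S(H)=H$. Put $Z=V_1^*\ot V_1$, and let $D\subseteq Y^\circ$ be the coalgebra of matrix coefficients of $Z$. Define $K$ to be the subalgebra generated by $H$ and all $S^j(D)$, $j\in\mathbb Z$. It is a Hopf subalgebra with bijective antipode.

\begin{lemma}\label{lem.spec}
$D\not\subseteq H$.
\end{lemma}
\begin{proof}
Write $\spec(V)$ for the set of eigenvalues of $t_{11}(u)$ on $V\ot k((u^{-1}))$. Then
$$\spec(fV_a)=\Bigl\{f,\ f\,\frac{u-a+1}{u-a}\Bigr\},\qquad\spec(fW_a)=\Bigl\{f,\ f\,\frac{u-a-1}{u-a}\Bigr\}.$$
Call a module graded if it has a $\mathbb Z$-grading in which $t_{ij}(u)$ has degree $\delta_{j1}-\delta_{i1}$. The modules $fV_a$ and $fW_a$ are graded: give the first basis vector degree $1$ and $-1$ respectively, and the other basis vectors degree $0$. A tensor product $V\ot V'$ of graded modules is graded. On it $t_{11}(u)$ acts as
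$$t_{11}(u)\ot t_{11}(u)+\sum_{l>1}t_{1l}(u)\ot t_{l1}(u).$$
The first term preserves the degree in $V$ and the others lower it. Hence $\spec(V\ot V')=\spec(V)\spec(V')$.

Every finite-dimensional $H$-comodule is a subquotient of a direct sum of tensor products of members of $\cL$, so its eigenvalues lie in $\Gamma_0$. But $Z\simeq f_1W_1\ot V_1$ has the eigenvalue $f_1\notin\Gamma_0$. Thus $Z$ is not an $H$-comodule.
\end{proof}

\begin{lemma}\label{lem.triv}
$KH^+=K^+$.
\end{lemma}
\begin{proof}
First we check that the space $\Sigma$ of symmetric tensors is a submodule of $V_1\ot V_0$. For $z\in k^n\ot\Sigma$ we have $P_{01}P_{02}z=P_{02}P_{12}z=P_{02}z$. Hence
$$\Bigl(1+\frac{P_{01}}{u-1}\Bigr)\Bigl(1+\frac{P_{02}}u\Bigr)z=z+\frac{P_{01}+P_{02}}{u-1}\,z,$$
and the right-hand side is fixed by $P_{12}$.

Put $I=KH^+$ and $B=K/I$, and denote the quotient map by $x\mapsto\bar x$. Since $V_0$ is an $H$-comodule, the $B$-coaction on the $K$-comodule $Z\ot V_0$ is
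$$z\ot v\mapsto z\zz0\ot v\ot\overline{z\zz1}.$$
So $Z\ot v$ is a $B$-subcomodule for each nonzero $v\in k^n$. Its intersection with the $K$-subcomodule $V_1^*\ot\Sigma$ is $V_1^*\ot v\ot v$. Consequently, $V_1^*\ot v$ is a $B$-subcomodule of $Z$ for every $v$.

Take $b\in B^*$. Its action on $Z$ preserves $V_1^*\ot v$ for all basis vectors $v$ and for their sums, so it has the form $\phi\ot1$ with $\phi\in\End(V_1^*)$. The evaluation $Z\to k$ is $K$-colinear, which forces $\phi$ to be the scalar $b(\bar1)$. This proves that $x-\eps(x)\in I$ for all $x\in D$.

The last property passes from any subcoalgebra of $K$ to its images under $S^{\pm1}$, because $I$ is a left ideal and (cf.\ \cite[Example~4.3]{HTWZ})
$$S(x)-\eps(x)=-S(x\sw1)\bigl(x\sw2-\eps(x\sw2)\bigr),\quad S^{-1}(x)-\eps(x)=-S^{-1}(x\sw2)\bigl(x\sw1-\eps(x\sw1)\bigr).$$
So the subalgebra $k+I$ contains $H$ and all $S^j(D)$. Hence $k+I=K$, i.e.\ $I=K^+$.
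\end{proof}

\begin{theorem}\label{thm.counter}
Over every field of characteristic other than $2$ and $3$, there are a residually finite-dimensional Hopf algebra $K$ and a proper Hopf subalgebra $H$, both with bijective antipodes, such that:
\begin{enumerate}
\item for the $H$-module coalgebra $C=K$ and $M=C$, the canonical map is injective and $B=k$, but $M$ is not Galois;
\item the inclusion $H\to K$ is an epimorphism of algebras, and hence of Hopf algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $H$ and $K$ as above. By Lemma~\ref{lem.spec}, $H\ne K$. The algebra $K$ lies in $Y^*$, the inverse limit of the duals of the finite-dimensional subcoalgebras of $Y$, so it is residually finite-dimensional.

(1) By Lemma~\ref{lem.triv}, $B=k$ and $K\cotb K=K\ot K$. The map $\beta$ is the restriction of a bijection of $K\ot K$ to the proper subspace $K\ot H$. So it is injective and not onto.

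(2) The map $K\ot_HK\to B\ot K$, $x\ot y\mapsto\overline{x\sw1}\ot x\sw2y$, has the inverse $\bar x\ot y\mapsto x\sw1\ot S(x\sw2)y$. For $B=k$ it is the multiplication $K\ot_HK\to K$. The bijectivity of this map characterises epimorphisms of rings \cite[Proposition~XI.1.2]{Ste}.
\end{proof}

The non-surjective epimorphisms of Hopf algebras found in \cite{Chi} all have a source whose antipode is not bijective. Part (2) answers the question raised there about the bijective case. It also implies that $K$ is not faithfully flat over $H$, and hence, by the Masuoka--Wigner theorem \cite{MW} (see \cite[Lemma~1.2]{Sk25}), not flat. The first non-flat inclusions with bijective antipodes are due to Skryabin \cite[Theorem~0.1]{Sk25}. In his examples the subalgebra is finite-dimensional, so the coextension is Galois, and the large Hopf algebra cannot be residually finite-dimensional by \cite[Theorem~6.1]{Sk07}.

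\end{document}
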